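\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\oB}{\overline{\mathbf{B}}}
\newcommand{\oC}{\overline{\mathbf{C}}}
\newcommand{\oM}{\overline{\mathbf{M}}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
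\newcommand{\rT}{\mathrm{T}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\kmod}{\Bbbk\text{-}\mathrm{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\FPdim}{FPdim}

\begin{document}

\title{Endomorphism categories of arbitrary cell $2$-representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all morphisms from a cell $2$-representation of a weakly fiat $2$-category to an abelian
$2$-representation. For every left cell and in every characteristic, the endomorphisms of the cell
$2$-representation form a finite tensor category whose simple objects are indexed by the diagonal $H$-cell.
Every finite tensor category occurs. We give necessary and sufficient numerical conditions for this
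category to be semisimple, and for it to be the category of vector spaces.
\end{abstract}

\maketitle

\section{Introduction and description of the results}

By Schur's lemma, simple modules have no homomorphisms beyond the obvious ones. The left cell modules of a
Weyl group are usually not simple and obey a different rule, due to Lusztig: the homomorphisms between the
modules attached to $\LL$ and $\LL'$ form a space of dimension $|\LL'\cap\LL^{-1}|$. The cell
$2$-representations $\bC_{\LL}$ of Mazorchuk and Miemietz \cite{MM1} resemble both kinds of modules. They are
simple as $2$-representations, and they decategorify to cell modules. One may ask which of the two rules they follow.

Let $\cC$ be a fiat $2$-category over an algebraically closed field $\Bbbk$. The main result of \cite{MM3},
Theorem~5.3.1 there, says that the endomorphism category $\EE_{\LL}$ of $\bC_{\LL}$ is equivalent to $\kmod$
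under two hypotheses. The first is that the two-sided cell $\JJ$ containing $\LL$ is strongly regular. The second
amounts to $\mathrm{char}(\Bbbk)$ not dividing $\dim\End(P_{\rG})$, where $P_{\rG}$ is the projective object
attached to the Duflo involution $\rG\in\LL$, see \cite[Assumption~4.4.1, Theorem~8.2.2]{MM3}.

In this paper we remove both hypotheses and only assume $\cC$ to be weakly fiat. Our main result,
Theorem~\ref{main}, shows that Lusztig's rule always holds: the morphisms from $\bC_{\LL}$ to $\bC_{\LL'}$ form a
finite abelian category whose simple objects are indexed by $\LL'\cap{}^*\LL$. In particular,
\begin{center}
\emph{$\EE_{\LL}$ is a finite tensor category with simple objects indexed by $\LL\cap{}^*\LL$.}
\end{center}
We identify $\EE_{\LL}$ with an explicit subcategory of the abelian cell $2$-representation. The proof rests on
Theorem~\ref{ann}: the annihilator of any simple object in any abelian $2$-representation is the maximal left
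$2$-ideal attached to a left cell. This also determines the morphisms from $\bC_{\LL}$ to an arbitrary abelian
$2$-representation (Theorem~\ref{hom}), and it gives every weakly fiat $2$-category an analogue of Lusztig's
asymptotic ring (Corollary~\ref{lusztig}).

In Section~\ref{s5} we compute the size of $\EE_{\LL}$. Theorem~\ref{size} gives a numerical criterion for
semisimplicity. If $\LL\cap{}^*\LL=\{\rG\}$, for example if $\JJ$ is strongly regular, it gives the formula
\[
\FPdim\EE_{\LL}=\frac{\dim\End(P_{\rG})}{\dim\Hom_{\cC/\cJ}(\rG,\one)},
\]
where $\cC/\cJ$ is the $\JJ$-simple quotient of $\cC$. This number is $1$ in characteristic zero and a power of
$p$ in characteristic $p$, so the theorem of \cite{MM3} follows. Theorem~\ref{trivial} says exactly when
$\EE_{\LL}\simeq\kmod$; this turns out to be equivalent to the $\JJ$-$2$-fullness studied in \cite{MM3}. In
Section~\ref{s6} we show that every finite tensor category is of the form $\EE_{\LL}$ and that the divisibility
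given by the formula is optimal. We also find a non-semisimple $\EE_{\LL}$ for Soergel bimodules of type $B_2$ in
characteristic~$2$.

Some parts of this picture are known. For Soergel bimodules of finite Coxeter groups in characteristic zero,
$\EE_{\LL}$ is identified with Lusztig's asymptotic fusion category in \cite{MMMTZ2}. That argument uses a separable
Frobenius structure on $\rG$, which need not exist in general; see also \cite{MMV}. A double centralizer theorem
for simple transitive $2$-representations is proved in \cite{MMMTZ1}. Building on \cite{CSZ}, D\'ecoppet and
Stroi\'nski \cite{DS} show, for a class of finite pre-tensor categories, that the endomorphisms of the regular
module category modulo its radical form a finite tensor category, and they develop the resulting Morita theory. We
therefore do not claim rigidity of $\EE_{\LL}$ as new. To our knowledge, the new results are the description of
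annihilators, the determination of the morphism categories and their simple objects for all cells, and the numerical
results. The idea of studying endomorphisms through annihilators is taken from \cite{MM1,MM3}. Encoding ideals by
morphisms into the identity goes back to \cite{Co}, and nilpotent stable ideals play a similar role in \cite{CSZ}.

\section{Preliminaries}\label{s2}

Throughout, $\Bbbk$ is an algebraically closed field of characteristic $p\geq0$, and all categories and functors
are $\Bbbk$-linear.

\subsection{Weakly fiat $2$-categories and their $2$-representations}\label{s2.1}

Let $\cC$ be a weakly fiat $2$-category as in \cite[Subsection~2.2]{MM3}. Thus $\cC$ has finitely many objects, and
its morphism categories are \emph{finitary}: additive and idempotent split, with finite dimensional morphism spaces
and finitely many indecomposables. Every $1$-morphism $\rF$ has a right adjoint $\rF^*$ and a left adjoint ${}^*\rF$.
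We write $\ev_{\rF}\colon{}^*\rF\rF\to\one$ for the counit. Juxtaposition denotes horizontal composition and $\circ$
denotes vertical composition.

As in \cite[Subsection~2.4]{MMMTZ1}, we take the direct sum of all morphism categories and regard $\cC$ as a rigid
monoidal category with unit $\one=\bigoplus_{\mathtt i}\one_{\mathtt i}$. Then $2$-representations become module
categories, and their morphisms (the non-strict $2$-natural transformations of \cite{MM3}) become module functors.
Morphisms and modifications form categories $\Hom_{\cC}(\bM,\bN)$.

A $2$-representation is \emph{finitary} if its underlying category is finitary. It is \emph{abelian} if this category
is equivalent to $A\text{-}\mathrm{mod}$ for a finite dimensional algebra $A$. Morphisms between abelian
$2$-representations are required to be right exact. By adjunction, $1$-morphisms act on abelian $2$-representations by
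exact functors which preserve projectives.

The abelianization $\oB$ of a finitary $2$-representation $\bB$ is the category of functors
$W\colon\bB^{\mathrm{op}}\to\kmod$, with the action
\begin{equation}\label{action}
(\rF W)(B)=W({}^*\rF B).
\end{equation}
We identify $\bB$ with the projective objects in $\oB$. For abelian $\bM$, restriction identifies $\Hom_{\cC}(\oB,\bM)$
with the category of all module functors $\bB\to\bM$. This category is abelian, and exactness in it is tested on
objects of $\bB$.

\subsection{Cells and left $2$-ideals}\label{s2.2}

For indecomposable $1$-morphisms, $\rF\leq_L\rF'$ means that $\rF'$ is a summand of some $\rH\rF$. The preorders
$\leq_R$ and $\leq_J$ are defined similarly, and the equivalence classes are the left, right and two-sided cells. Since
$\rF$ is a summand of $\rF\rF^*\rF$ and $\rF^*$ is a summand of $\rF^*\rF\rF^*$, adjoints preserve each two-sided cell.
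They interchange left and right cells. A two-sided cell is \emph{strongly regular} if its left cells are pairwise
incomparable, so are its right cells, and each of its left cells meets each of its right cells in exactly one element.

A \emph{left $2$-ideal} is an ideal of the category $\cC$ which is stable under all maps $\alpha\mapsto\rH\alpha$. An
example is $\Ann(X)=\{\alpha:\alpha_X=0\}$, for an object $X$ of a $2$-representation. By the triangle identity,
\begin{equation}\label{mate}
\text{a left $2$-ideal contains $\alpha\colon\rF\to\rF'$ if and only if it contains }
\ev_{\rF'}\circ({}^*\rF'\alpha).
\end{equation}
In particular, a left $2$-ideal is determined by its elements with target $\one$.

Let $\LL$ be a left cell. Indecomposable $1$-morphisms have local endomorphism algebras, so there is a largest left
$2$-ideal $\bI_{\LL}$ containing no $\id_{\rF}$ with $\rF\in\LL$. The $2$-morphisms factoring through
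$\add\{\rF':\rF'\geq_L\rF\}$ form a left $2$-ideal. Hence, for indecomposable $\rF$,
\begin{equation}\label{identities}
\id_{\rF}\notin\bI_{\LL}\iff\rF\leq_L\LL,\qquad\text{and so}\qquad
\bI_{\LL}\subset\bI_{\LL'}\iff\LL'\leq_L\LL.
\end{equation}
The \emph{cell $2$-representation} $\bC_{\LL}$ is the image of $\add\{\rF:\rF\geq_L\LL\}$ in $\cC/\bI_{\LL}$, see
\cite[Subsection~6.5]{MM2}. For $\rF\in\LL$, we write $P_{\rF}$ for the corresponding indecomposable projective object
of $\oC_{\LL}$ and $L_{\rF}$ for its simple top.

\subsection{Evaluation functors and Duflo involutions}\label{s2.3}

Let $\bI$ be a left $2$-ideal and $\bB\subset\cC/\bI$ a full $2$-subrepresentation closed under sums and summands. Set
\[
Y=\Hom_{\cC/\bI}(-,\one)|_{\bB}\in\oB.
\]
By \eqref{action}, we have $\rF Y\cong\Hom_{\cC/\bI}(-,\rF)|_{\bB}$, naturally in $\rF$ and compatibly with the action.
Therefore $\bI\subset\Ann(Y)$ and, for $\rF\in\bB$, the object $\rF Y$ is the projective represented by $\rF$.

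Let $X$ be an object of an abelian $2$-representation $\bM$ such that $\bI\subset\Ann(X)$. Then $\rF\mapsto\rF X$ is a
module functor $\bB\to\bM$. We denote its right exact extension by $E_X\colon\oB\to\bM$.

\begin{lemma}\label{counit}
There is a morphism $\varepsilon_X\colon E_X(Y)\to X$, natural in $X$, such that $\rF\varepsilon_X$ is invertible for all
$\rF\in\bB$.
\end{lemma}

\begin{proof}
By the Yoneda lemma, a projective presentation of $Y$ is given by a complex
$\rK_1\xrightarrow{\gamma}\rK_0\xrightarrow{\alpha}\one$ in $\cC/\bI$ with $\rK_0,\rK_1\in\bB$. Then $E_X(Y)$ is the
cokernel of $\gamma_X$, and we let $\varepsilon_X$ be induced by $\alpha_X$. Applying $\rF\in\bB$ to the presentation
gives an exact sequence $\rF\rK_1\to\rF\rK_0\to\rF\to0$ of projectives in $\oB$. Its image
$\rF\rK_1X\to\rF\rK_0X\to\rF X\to0$ under $E_X$ is exact, which is the claim.
\end{proof}

For $\bI=\bI_{\LL}$ and $\bB=\bC_{\LL}$, we denote $Y$ by $L_{\LL}$. The next lemma recovers the Duflo involution of
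\cite[Proposition~17]{MM1}.

\begin{lemma}\label{duflo}
The object $L_{\LL}$ is simple, $\rF L_{\LL}\cong P_{\rF}$ for $\rF\in\LL$, and $\Ann(L_{\LL})=\bI_{\LL}$.
\end{lemma}

\begin{proof}
The second claim was noted above, and the third follows from it by maximality of $\bI_{\LL}$. Let $\rK\in\LL$ and
let $\beta\colon\rK\to\one$ lie outside $\bI_{\LL}$. The left $2$-ideal generated by $\beta$ and $\bI_{\LL}$ contains
$\id_{\rF}$ for all $\rF\in\LL$, and hence every $\gamma\colon\rF\to\one$. So, modulo $\bI_{\LL}$, such a $\gamma$ is a sum
of morphisms of the form
\[
\delta\circ(\rH\beta)\circ\zeta=\beta\circ(\delta\rK)\circ\zeta,\qquad\delta\colon\rH\to\one,\quad\zeta\colon\rF\to\rH\rK.
\]
Thus $\beta$ generates the functor $L_{\LL}$, which is therefore simple.
\end{proof}

The \emph{Duflo involution} $\rG=\rG_{\LL}$ is the element of $\LL$ for which $L_{\LL}\cong L_{\rG}$. Note that
\begin{equation}\label{cartan}
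\dim\Hom(P_{\rK},P_{\rG})=\dim\Hom({}^*\rG\rK L_{\LL},L_{\LL})
\end{equation}
is the multiplicity of $\rG$ in ${}^*\rG\rK$, for $\rK\in\LL$.

\subsection{Simple transitive $2$-representations}\label{s2.4}

A nonzero finitary $2$-representation $\bM$ is \emph{simple transitive} if it has no nonzero proper $\cC$-stable ideals.
Then every object is a summand of some $\rH P$, for any fixed $P\neq0$. Among the two-sided cells which do not
annihilate $\bM$ there is a unique maximal one, the \emph{apex} \cite{CM}. The $2$-representation $\bC_{\LL}$ is simple
transitive, and its apex contains $\LL$.

Part \eqref{pf1} of the next lemma is due to \cite{KM}, and part \eqref{pf3} is \cite[Theorem~2]{KMMZ} for fiat
$2$-categories. We recall the arguments, as we need them in the weakly fiat case.

\begin{lemma}\label{pf}
Let $\JJ$ be a two-sided cell, $\rU=\bigoplus_{\rF\in\JJ}\rF$, and $\bM$ simple transitive with apex $\JJ$.
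\begin{enumerate}[$($i$)$]
\item\label{pf1} Distinct left cells in $\JJ$ are incomparable with respect to $\leq_L$.
\item\label{pf2} The exact functor $\rU$ annihilates no nonzero object of $\oM$.
\item\label{pf3} For every $X\in\oM$, the object $\rU X$ is projective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the non-unital real algebra with basis $\JJ$ in which one multiplies by composing and discarding all summands
outside $\JJ$. Let $u\in B$ be the class of $\rU$. If $\rF,\rF'\in\JJ$ and $\rF'$ is a summand of $\rH\rF\rK$, then it is a
summand of $(\rH\rF\rF^*)\rF(\rF^*\rF\rK)$, and hence of $\rU\rF\rU$. So the map $x\mapsto uxu$ has a strictly positive
matrix. Let $v$ be its Perron--Frobenius eigenvector. The eigenspace of $v$ is one-dimensional and contains $uv$ and $vu$.
It therefore contains $v^2\neq0$ as well. After rescaling $v$, we get an idempotent $e=\sum_{\rF\in\JJ}\lambda_{\rF}\rF$
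with all $\lambda_{\rF}>0$. Moreover, $e\rF\neq0$ for all $\rF\in\JJ$.

\eqref{pf1} Let $\LL\subset\JJ$, and let $V\subset B$ be the left ideal spanned by all $\rF\geq_L\LL$ in $\JJ$. Write
$e=e'+e''$, where $e'\in V$ and $e''$ involves the other basis elements. Let $y$ be the $V$-component of $ee''$. Then
$e'=ee'+y$, so $ey=0$. As $y$ has non-negative coefficients, $y=0$. If $\rF\in\JJ$ and $\rF\leq_L\LL$, then an element of
$\LL$ is a summand of some $(\rH\rF\rF^*)\rF$, and hence of $\rU\rF$. Since $y=0$, this forces $\rF\in V$, that is,
$\rF\in\LL$.

\eqref{pf2} Choose $P\in\bM$ with $\rU P\neq0$. For $X\neq0$, there is $\rH$ with $\Hom(\rH\rU P,X)\neq0$, so
$(\rH\rU)^*X\neq0$. Each indecomposable summand of $(\rH\rU)^*$ either lies in $\JJ$ or annihilates $\bM$.

\eqref{pf3} The algebra $B$ acts on the real split Grothendieck group of $\bM$. Denote by $\pi(Z)$ the class of the
projective cover of $Z\in\oM$, and set $w=\sum_{\rF}\lambda_{\rF}\pi(\rF X)$. We have $\pi(\rH\rF X)\leq\rH\,\pi(\rF X)$
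coefficientwise. Using $e^2=e$, we get
\[
w=\sum_{\rH,\rF\in\JJ}\lambda_{\rH}\lambda_{\rF}\,\pi(\rH\rF X)\leq ew.
\]
Since $e(ew-w)=0$, part \eqref{pf2} gives $ew=w$, and all the above inequalities are equalities. Let $\rF\in\JJ$ and let
$f\colon P_1\to P_0$ be a minimal projective presentation of $\rF X$. Then $\rH P_0\to\rH\rF X$ is a projective cover for
all $\rH\in\JJ$, so $\rH f$ lies in the radical of $\bM$. Hence the $\cC$-stable ideal generated by $\rU f$ lies in the
radical, and so is zero. By \eqref{pf2}, $f=0$.
\end{proof}

\section{Annihilators of simple objects}\label{s3}

\subsection{The claim}\label{s3.1}

The following statement is the key to the paper.

\begin{theorem}\label{ann}
Let $S$ be a simple object of an abelian $2$-representation of $\cC$. Then there is a unique left cell $\LL(S)$ such that
$\Ann(S)=\bI_{\LL(S)}$.
\end{theorem}

By \eqref{identities}, an indecomposable $\rF$ then satisfies $\rF S\neq0$ if and only if $\rF\leq_L\LL(S)$.

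\subsection{Proof of Theorem~\ref{ann}}\label{s3.2}

Uniqueness follows from \eqref{identities}. Choose a left cell $\LL$ which is maximal, with respect to $\leq_L$, among
those not annihilating $S$. Then $\rF S\neq0$ for all $\rF\in\LL$, so $\Ann(S)\subset\bI_{\LL}$.

Suppose that this inclusion is strict. By \eqref{mate}, there is $\beta\colon\rK\to\one$ in $\bI_{\LL}$ with
$\beta_S\neq0$. Fix $\rF\in\LL$. Again by \eqref{mate}, $(\ev_{\rF})_S\neq0$. As $S$ is simple, both $\beta_S$ and
$(\ev_{\rF})_S$ are surjective. Set
\[
\rT=\rK\,{}^*\rF\rF,\qquad\delta=\beta\circ(\rK\,\ev_{\rF})\colon\rT\to\one.
\]
Then $\delta\in\bI_{\LL}$, and $\delta_S$ is surjective since $\rK$ is exact. Consider the chain
\[
\cdots\longrightarrow\rF\rT^3\xrightarrow{\ \delta_2\ }\rF\rT^2\xrightarrow{\ \delta_1\ }\rF\rT
\xrightarrow{\ \delta_0\ }\rF,\qquad\delta_n=\rF\rT^n\delta.
\]
Each $\delta_n$ belongs to $\bI_{\LL}$, and each $(\delta_n)_S$ is surjective.

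Every indecomposable summand of $\rF\rT^n$ is $\geq_L\LL$. Those outside $\LL$ annihilate $S$, by the choice of $\LL$.
The components of $\delta_n$ between summands from $\LL$ lie in $\bI_{\LL}$, so they are not invertible. Hence
$(\delta_n)_S=(\rho_n)_S$ for some $\rho_n$ in the radical of the finitary category $\cC$. This radical is nilpotent. For
large $n$, the surjection $(\delta_0\circ\dots\circ\delta_n)_S$ onto $\rF S\neq0$ is therefore zero, a
contradiction.\hfill$\square$

\subsection{Simple objects in cell $2$-representations}\label{s3.3}

\begin{proposition}\label{which}
Let $\LL'$ be a left cell and $\rF\in\LL'$. For the simple object $L_{\rF}\in\oC_{\LL'}$, the cell $\LL(L_{\rF})$ is the
left cell of $\rF^*$.
\end{proposition}

\begin{proof}
We have $\Hom(L_{\LL'},\rF^*L_{\rF})\cong\Hom(P_{\rF},L_{\rF})\neq0$, so $\rF^*\leq_L\LL(L_{\rF})$. Conversely, let $\rH$ be
indecomposable with $\rH L_{\rF}\neq0$. Then $\Hom({}^*\rH P_{\rK},L_{\rF})\neq0$ for some $\rK\in\LL'$. So $\rF$ is a
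summand of ${}^*\rH\rK$, and $\rF^*$ is a summand of $\rK^*\rH$. Thus $\rH\leq_L\rF^*$.
\end{proof}

In particular, by Lemma~\ref{duflo}, $\rG_{\LL}$ belongs to the \emph{diagonal $H$-cell} $\HH_{\LL}:=\LL\cap{}^*\LL$.

\section{$2$-Schur's lemma for arbitrary cells}\label{s4}

\subsection{Morphisms from a cell $2$-representation}\label{s4.1}

For an abelian $2$-representation $\bM$ and a left cell $\LL$, consider the full subcategories
\[
\bM^{\LL}=\{X\in\bM:\bI_{\LL}\subset\Ann(X)\},\qquad
\bM^{<\LL}=\{X\in\bM^{\LL}:\rF X=0\text{ for all }\rF\in\LL\}.
\]
As $1$-morphisms are exact, $\bM^{\LL}$ is closed under finite direct sums, subobjects and quotients. So it is the module
category of a quotient of the algebra underlying $\bM$, and $\bM^{<\LL}$ is a Serre subcategory of it. By
Theorem~\ref{ann} and \eqref{identities}, a simple object $S$ lies in $\bM^{\LL}$ if and only if $\LL(S)\leq_L\LL$, and in
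$\bM^{<\LL}$ if and only if $\LL(S)<_L\LL$.

\begin{theorem}\label{hom}
For every abelian $2$-representation $\bM$, evaluation at $L_{\LL}$ induces an equivalence
\[
\Hom_{\cC}(\oC_{\LL},\bM)\simeq\bM^{\LL}/\bM^{<\LL}.
\]
The simple objects of this category correspond to the simple $S\in\bM$ with $\LL(S)=\LL$.
\end{theorem}

\begin{proof}
For a morphism $\Phi$ and a $2$-morphism $\alpha$, the structure isomorphisms of $\Phi$ identify
$\alpha_{\Phi(L_{\LL})}$ with $\Phi(\alpha_{L_{\LL}})$. Hence $\Phi(L_{\LL})\in\bM^{\LL}$.

In the other direction, Subsection~\ref{s2.3} gives a functor $X\mapsto E_X$ from $\bM^{\LL}$ to
$\Hom_{\cC}(\oC_{\LL},\bM)$, with $E_X(P_{\rF})=\rF X$. This functor is exact and annihilates $\bM^{<\LL}$, so it factors
over the Serre quotient.

The isomorphisms $\Phi(P_{\rF})\cong\Phi(\rF L_{\LL})\cong\rF\,\Phi(L_{\LL})$ are natural in $\rF\in\bC_{\LL}$, since
every morphism of $\bC_{\LL}$ lifts to $\cC$. They respect the action by the coherence axiom for $\Phi$. Hence
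$\Phi\cong E_{\Phi(L_{\LL})}$, naturally in $\Phi$. Finally, by Lemma~\ref{counit}, the kernel and the cokernel of
$\varepsilon_X\colon E_X(L_{\LL})\to X$ lie in $\bM^{<\LL}$. So the two functors are mutually inverse. The last claim
follows from the description of simple objects given above.
\end{proof}

\begin{corollary}\label{homsimple}
Let $\bM$ be simple transitive with apex $\JJ\supset\LL$. Then evaluation at $L_{\LL}$ is an equivalence
$\Hom_{\cC}(\oC_{\LL},\oM)\simeq\oM^{\LL}$. This category is nonzero, and its simple objects are the simple
$S\in\oM$ with $\LL(S)=\LL$.
\end{corollary}

\begin{proof}
Let $S\in\oM$ be simple. By Lemma~\ref{pf}\eqref{pf2}, we have $\LL(S)\geq_J\JJ$, and so $\LL(S)\subset\JJ$ by the
definition of the apex. Lemma~\ref{pf}\eqref{pf1} now shows that $\oM^{<\LL}=0$. As $\LL$ does not annihilate $\bM$, there
is a simple $S$ with $\LL\leq_L\LL(S)$, and then $\LL(S)=\LL$.
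\end{proof}

\subsection{Exactness and adjoints}\label{s4.2}

\begin{lemma}\label{exact}
Let $\bM$ and $\bN$ be simple transitive with the same apex $\JJ$. Every module functor
$\Phi\colon\oM\to\overline{\bN}$ is exact, preserves projectives, and has left and right adjoints in
$\Hom_{\cC}(\overline{\bN},\oM)$. Moreover, $\Phi\mapsto\Phi(X)$ is exact for every $X\in\oM$.
\end{lemma}

\begin{proof}
Let $\rU$ be as in Lemma~\ref{pf}. It sends short exact sequences in $\oM$ to split ones, so $\rU\Phi\cong\Phi\rU$ is
exact. By Lemma~\ref{pf}\eqref{pf2}, $\rU$ reflects exactness, so $\Phi$ is exact. Every projective in $\oM$ is a summand
of some $\rU X$, and $\Phi(\rU X)\cong\rU\Phi(X)$ is projective. As $\rU X$ is projective, the same isomorphism shows that
$\Phi\mapsto\rU\Phi(X)$ is exact, and hence so is $\Phi\mapsto\Phi(X)$.

An exact functor between module categories of finite dimensional algebras has both adjoints. Since $\cC$ is rigid, these
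are module functors, and the units and counits are modifications; see, for example, \cite[Section~2]{DS}. The adjoints are
exact by the first paragraph.
\end{proof}

\subsection{The main result}\label{s4.3}

Recall from \cite{EGNO} that a \emph{finite multitensor category} is a rigid monoidal category which is equivalent to the
module category of a finite dimensional algebra. It is a \emph{finite tensor category} if its unit is simple. Set
\[
\EE_{\LL}=\End_{\cC}(\oC_{\LL}),\qquad\EE_{\JJ}=\End_{\cC}\Big(\bigoplus_{\LL\subset\JJ}\oC_{\LL}\Big).
\]

\begin{theorem}\label{main}
Let $\cC$ be a weakly fiat $2$-category, $\JJ$ a two-sided cell, $\LL$ a left cell in $\JJ$, and $\LL'$ any left cell.
\begin{enumerate}[$($i$)$]
\item\label{m1} Abelianization gives an equivalence
$\Hom_{\cC}(\bC_{\LL},\bC_{\LL'})\simeq\Hom_{\cC}(\oC_{\LL},\oC_{\LL'})$. This category is nonzero if and only if
$\LL'\subset\JJ$.
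\item\label{m2} If $\LL'\subset\JJ$, evaluation at $L_{\LL}$ identifies this category with $(\oC_{\LL'})^{\LL}$. Its simple
objects are the morphisms $\Phi_{\rF}$, where $\rF\in\LL'\cap{}^*\LL$, determined by $\Phi_{\rF}(L_{\LL})\cong L_{\rF}$.
\item\label{m3} $\EE_{\LL}$ is a finite tensor category with simple objects $\Phi_{\rF}$, where $\rF\in\HH_{\LL}$. Its unit
is $\Phi_{\rG_{\LL}}$.
\item\label{m4} $\EE_{\JJ}$ is an indecomposable finite multitensor category with simple objects $\Phi_{\rF}$, where
$\rF\in\JJ$.
\end{enumerate}
\end{theorem}

\begin{proof}
Abelianization is fully faithful, and its essential image consists of the morphisms which preserve projectives. If
$\LL'\not\subset\JJ$, then $\LL'\cap{}^*\LL$ is empty, so both categories in \eqref{m1} vanish by Theorem~\ref{hom} and
Proposition~\ref{which}. If $\LL'\subset\JJ$, then \eqref{m1} and \eqref{m2} follow from Corollary~\ref{homsimple},
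Proposition~\ref{which} and Lemma~\ref{exact}.

Rigidity in \eqref{m3} and \eqref{m4} follows from Lemma~\ref{exact}. The identity of $\oC_{\LL}$ corresponds to $L_{\LL}$
and is therefore simple. The sets $\LL'\cap{}^*\LL$ partition $\JJ$, and $\EE_{\JJ}$ is indecomposable since all its
components in \eqref{m1} are nonzero.
\end{proof}

The diagonal components of an indecomposable finite multitensor category are Morita equivalent, see \cite{KZ}. Hence the
Morita class of $\EE_{\LL}$ depends only on $\JJ$.

\subsection{An asymptotic ring}\label{s4.4}

Let $[\cC]$ be the split Grothendieck ring of $\cC$, and let $\Gr$ denote the Grothendieck group of an abelian category.
The following is an analogue of Lusztig's homomorphism from the Hecke algebra to the asymptotic ring
\cite[Chapter~18]{Lu}.

\begin{corollary}\label{lusztig}
There is a ring homomorphism $\phi\colon[\cC]\to\prod_{\JJ}\Gr(\EE_{\JJ})^{\mathrm{op}}$ with nilpotent kernel. If
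$\mathbb{Q}\otimes[\cC]$ is semisimple, then $\mathbb{Q}\otimes\phi$ is an isomorphism.
\end{corollary}

\begin{proof}
By Lemma~\ref{exact}, the ring $\Gr(\EE_{\JJ})$ acts on $\bigoplus_{\LL\subset\JJ}\Gr(\oC_{\LL})$. By Theorem~\ref{main},
this module is free on the generator $\sum_{\LL}[L_{\LL}]$. The action of $[\cC]$ commutes with that of $\Gr(\EE_{\JJ})$,
and this defines $\phi$.

The action of $\rF$ on $\Gr(\oC_{\LL})$ is the transpose of the action of ${}^*\rF$ on the split Grothendieck group of
$\bC_{\LL}$. The latter groups are the subquotients of a filtration of the regular $[\cC]$-module, so $\ker\phi$ is
nilpotent. The source and the target of $\phi$ are free abelian groups of the same rank, which gives the last claim.
\end{proof}

\section{The size of the endomorphism category}\label{s5}

Fix a left cell $\LL$ in a two-sided cell $\JJ$. Write $\rG=\rG_{\LL}$, $L=L_{\LL}$ and $\HH=\HH_{\LL}$, and let $\rU$ be as
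in Lemma~\ref{pf}.

\subsection{A multiplicity formula}\label{s5.1}

Let $\cJ$ be the largest two-sided $2$-ideal containing no $\id_{\rF}$ with $\rF\in\JJ$. It is the annihilator of
$\oC_{\LL}$. Indeed, this annihilator lies in $\cJ$ by maximality. Conversely, if $\alpha\in\cJ$ and $\rF\in\LL$, then
$\alpha\rF\in\cJ\subset\bI_{\LL}$, so $\alpha$ vanishes on $P_{\rF}\cong\rF L$. Set
\[
a_{\rK}=\dim\Hom_{\cC/\cJ}(\rK,\one)\quad(\rK\in\JJ),\qquad c_{\rK}=\dim\Hom(P_{\rK},P_{\rG})\quad(\rK\in\LL).
\]
We have $a_{\rG}\geq1$, because the functor $L$ does not vanish on $\rG$. Let $\Pi$ be the projective cover of the identity
in $\EE_{\LL}$.

\begin{proposition}\label{formula}
In $\Gr(\oC_{\LL})$, we have
\[
\sum_{\rK\in\LL}c_{\rK}[L_{\rK}]=[P_{\rG}]=\sum_{\rK\in\LL}a_{\rK}[\Pi(L_{\rK})].
\]
\end{proposition}

\begin{proof}
The first equality is clear. For the second, apply Subsection~\ref{s2.3} to $\bI=\cJ$ and $\bB=\add(\JJ)\subset\cC/\cJ$.
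The simple objects $S_{\rK}$ of $\oB$ are indexed by $\rK\in\JJ$, and $[Y:S_{\rK}]=\dim Y(\rK)=a_{\rK}$. Consider
$E=E_{P_{\rG}}\colon\oB\to\oC_{\LL}$. By Lemmas~\ref{counit} and \ref{pf}\eqref{pf2}, the map $\varepsilon_{P_{\rG}}$
identifies $E(Y)$ with $P_{\rG}$.

We first show that $E$ is exact, using the two-sided action as in \cite{MMMTZ1} and \cite[Section~8]{MM3}. Let
$\cC^{\mathrm{rev}}$ be $\cC$ with reversed horizontal composition. The tensor product $\cC\boxtimes\cC^{\mathrm{rev}}$ is
weakly fiat, with indecomposable $1$-morphisms $\rF\boxtimes\rF'$. It acts on $\bB$ by left and right composition. By
maximality of $\cJ$, this $2$-representation is simple transitive, and its apex is $\JJ\times\JJ$. By
Lemma~\ref{pf}\eqref{pf3}, the functor $W\mapsto\rU W\rG$ therefore sends short exact sequences in $\oB$ to split ones.
We have $\rU E(W)\cong E_L(\rU W\rG)$, since both sides are right exact in $W$ and agree on $\bB$. Hence $\rU E$ is exact,
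and so is $E$. Consequently,
\begin{equation}\label{filter}
[P_{\rG}]=\sum_{\rK\in\JJ}a_{\rK}[E(S_{\rK})].
\end{equation}

Let $\LL'\subset\JJ$ be a left cell. By \eqref{identities} and Lemma~\ref{pf}\eqref{pf1}, the quotient of $\bB$ by
$\bI_{\LL'}$ is $\bC_{\LL'}$. By \eqref{action}, pullback along this quotient is an exact morphism
$\iota\colon\oC_{\LL'}\to\oB$. It sends $L_{\rK}$ to $S_{\rK}$, for $\rK\in\LL'$. It sends $L_{\LL'}$ to the quotient of $Y$
by all $\beta\colon\rK\to\one$ in $\bI_{\LL'}$ with $\rK\in\bB$.

Thus the morphism $E\iota\colon\oC_{\LL'}\to\oC_{\LL}$ sends $L_{\LL'}$ to the quotient $Q$ of $P_{\rG}$ by the images of
all these $\beta_{P_{\rG}}$. Being the value of a morphism at $L_{\LL'}$, the object $Q$ lies in $(\oC_{\LL})^{\LL'}$. By
naturality of the $\beta$, every map from $P_{\rG}$ to an object of $(\oC_{\LL})^{\LL'}$ factors over $Q$. So $Q$ is the
largest quotient of $P_{\rG}$ in this subcategory.

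If $\LL'\neq\LL$, the top $L$ of $P_{\rG}$ does not lie in the subcategory, so $Q=0$. If $\LL'=\LL$, then $Q$ is the
projective cover of $L$ in $(\oC_{\LL})^{\LL}$. By Theorem~\ref{main}\eqref{m2}, we get $E\iota=0$ in the first case and
$E\iota\cong\Pi$ in the second. It remains to substitute this into \eqref{filter}.
\end{proof}

\subsection{Semisimplicity and Frobenius--Perron dimension}\label{s5.2}

If a finite tensor category has a unique simple object, its Frobenius--Perron dimension is the length of the projective
cover of the unit. This number is $1$ if $p=0$, see \cite{EO}, and a power of $p$ if $p>0$, see \cite[Theorem~6.2]{EG}.
Indeed, such a category consists of the modules over a local quasi-Hopf algebra. The associated graded of the radical
filtration is a finite dimensional Hopf algebra generated by primitive elements. So it is $\Bbbk$ if $p=0$, and a
restricted enveloping algebra if $p>0$.

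\begin{theorem}\label{size}
\begin{enumerate}[$($i$)$]
\item\label{z1} We have $a_{\rK}\leq c_{\rK}$ for all $\rK\in\LL$. The category $\EE_{\LL}$ is semisimple if and only if
$a_{\rK}=c_{\rK}$ for all $\rK\in\HH$.
\item\label{z2} Assume that $\HH=\{\rG\}$. Then $c_{\rK}=a_{\rK}\cdot\FPdim\EE_{\LL}$ for all $\rK\in\LL$. In particular,
$c_{\rG}/a_{\rG}=\FPdim\EE_{\LL}$ equals $1$ if $p=0$, and is a power of $p$ dividing every $c_{\rK}$ if $p>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The epimorphism $\Pi\to\Id$ gives $[\Pi(L_{\rK})]\geq[L_{\rK}]$, so $a_{\rK}\leq c_{\rK}$ by Proposition~\ref{formula}. A
finite tensor category is semisimple if and only if its unit is projective, which here means $\Pi\cong\Id$. In that case
$a_{\rK}=c_{\rK}$ for all $\rK$. Otherwise, $[\Pi(L)]-[L]$ is a nonzero sum of classes $[L_{\rK}]$ with $\rK\in\HH$. As
$a_{\rG}\geq1$, we get $c_{\rK}>a_{\rK}$ for these $\rK$. This proves \eqref{z1}.

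If $\HH=\{\rG\}$, then $\Pi$ has a filtration with $\FPdim\EE_{\LL}$ subquotients, all isomorphic to $\Id$. By
Lemma~\ref{exact}, $[\Pi(L_{\rK})]=\FPdim\EE_{\LL}\cdot[L_{\rK}]$, and \eqref{z2} follows from Proposition~\ref{formula}.
\end{proof}

\subsection{When all endomorphisms are sums of the identity}\label{s5.3}

Following \cite{MM3}, we call $\oC_{\LL}$ \emph{$\JJ$-$2$-full} if every natural transformation between the functors given
by two elements of $\JJ$ comes from a $2$-morphism.

\begin{theorem}\label{trivial}
The following conditions are equivalent.
\begin{enumerate}[$($a$)$]
\item\label{t1} $\EE_{\LL}\simeq\kmod$.
\item\label{t2} $\HH=\{\rG\}$ and $\dim\Hom_{\cC/\cJ}(\rG,\one)=\dim\End(P_{\rG})$.
\item\label{t3} $\oC_{\LL}$ is $\JJ$-$2$-full.
\end{enumerate}
They hold if $\HH=\{\rG\}$ and some $c_{\rK}$, with $\rK\in\LL$, is nonzero in $\Bbbk$. They imply that $\JJ$ is strongly
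regular and that every simple transitive $2$-representation with apex $\JJ$ is equivalent to $\bC_{\LL}$.
\end{theorem}

\begin{proof}
Theorems~\ref{main} and \ref{size} give the equivalence of \eqref{t1} and \eqref{t2}, as well as the sufficient condition.

Assume \eqref{t1} and let $\bM$ be simple transitive with apex $\JJ$. By Corollary~\ref{homsimple}, there is a simple object
$\Phi\in\Hom_{\cC}(\oC_{\LL},\oM)$. Let $\Psi$ be its right adjoint. Then $\Psi\Phi\cong\Id^{\oplus n}$, where
$n=\dim\Hom(\Id,\Psi\Phi)=\dim\End(\Phi)=1$. So the unit of the adjunction is invertible, and $\Phi$ is fully faithful. It
restricts to a fully faithful morphism $\bC_{\LL}\to\bM$, which is dense by transitivity of $\bM$. In particular, all cell
$2$-representations for $\JJ$ are equivalent. By Theorem~\ref{main}, all sets $\LL''\cap{}^*\LL'$ in $\JJ$ are then
singletons. Together with Lemma~\ref{pf}\eqref{pf1}, this shows that $\JJ$ is strongly regular.

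Write $\oC_{\LL}\simeq A\text{-}\mathrm{mod}$ with $A$ basic. Let $e_{\rK}$ be the primitive idempotent corresponding to
$\rK\in\LL$, and set $e=e_{\rG}$. Each element of $\JJ$ acts by tensoring with a bimodule $M$ which is projective as a right
module. For simple modules $S$ and $S'$, Lemma~\ref{pf}\eqref{pf3} gives
\[
\mathrm{Ext}^1_{A\text{-}A}(M,\Hom_{\Bbbk}(S,S'))\cong\mathrm{Ext}^1_A(M\otimes_AS,S')=0.
\]
So $M$ is a projective bimodule, compare \cite{MM5}. It is determined by its values on simple modules.

\eqref{t1}$\Rightarrow$\eqref{t3}. By adjunction, it suffices to show that, for $\rK\in\JJ$, every natural transformation
$\rK\to\Id$ comes from $\cC$. Since all cell $2$-representations for $\JJ$ are equivalent, we may assume that $\rK\in\LL$.
Then $\rK L\cong P_{\rK}$, and $\rK$ annihilates all other simple objects because $\HH=\{\rG\}$. So $\rK$ acts via
$Ae_{\rK}\otimes_{\Bbbk}eA$, and the natural transformations $\rK\to\Id$ form a space of dimension
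$\dim e_{\rK}Ae=c_{\rK}$. Those coming from $\cC$ form a subspace of dimension $a_{\rK}$, and $a_{\rK}=c_{\rK}$ by
Theorem~\ref{size}\eqref{z2}.

\eqref{t3}$\Rightarrow$\eqref{t1}. Here we follow \cite[Subsection~5.1]{MM3}. The bimodule corresponding to $\rG$ has a
local endomorphism algebra, and $\rG L\cong P_{\rG}$. So this bimodule is $Ae\otimes_{\Bbbk}eA$. Let
$X\in(\oC_{\LL})^{\LL}$. No composition factor of $X$ is annihilated by $\rG$, so $X=eX$. For $r\in\mathrm{Rad}(eAe)$, the
endomorphism $x\otimes y\mapsto x\otimes ry$ of the bimodule comes from a $2$-morphism. This $2$-morphism lies in
$\Ann(L)=\bI_{\LL}$, so $rX=0$. Hence $X$ is a direct sum of copies of $L$, and \eqref{t1} follows from
Theorem~\ref{main}.
\end{proof}

\begin{remark}
For $\JJ$ strongly regular, the hypothesis of \cite[Theorem~5.3.1]{MM3} is that $c_{\rG}$ is nonzero in $\Bbbk$. That
theorem is therefore a special case of Theorem~\ref{trivial}. The hypothesis is not necessary, as the next section shows.
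\end{remark}

\section{Examples}\label{s6}

In this section, monoidal categories are replaced by strict ones and viewed as $2$-categories with one object.

\subsection{Finite tensor categories}\label{s6.1}

\begin{proposition}\label{all}
Every finite tensor category $\mathcal{D}$ is monoidally equivalent to $\EE_{\LL}$, for a left cell $\LL$ of some weakly
fiat $2$-category $\cC$. One can take $\cC$ to be fiat if $\mathcal{D}$ is pivotal, and the two-sided cell of $\LL$ to be
strongly regular if $\mathcal{D}$ has a unique simple object.
\end{proposition}

\begin{proof}
Let $\cC$ be the additive closure of the unit and the projective objects in $\mathcal{D}$. Projectives in $\mathcal{D}$ are
injective, and they are closed under duals and under tensoring with arbitrary objects, see \cite{EO}. So $\cC$ is weakly
fiat, and it is fiat if $\mathcal{D}$ is pivotal. For nonzero projectives $P$ and $Q$, the epimorphism
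$Q\otimes{}^*P\otimes P\to Q$ splits. Using also the mirror image of this argument, we see that the indecomposable
projectives form a single left, right and two-sided cell $\LL$.

If $f$ is a nonzero morphism, then the image of $P\otimes f$ is nonzero, projective and injective. Its identity therefore
factors over $P\otimes f$. This shows that $\bI_{\LL}=0$, so $\oC_{\LL}\simeq\mathcal{D}$ and $L_{\LL}$ is the unit. By
Theorem~\ref{main}, the monoidal functor $\mathcal{D}^{\mathrm{rev}}\to\EE_{\LL}$ given by $X\mapsto(-\otimes X)$ is an
equivalence. It remains to replace $\mathcal{D}$ by $\mathcal{D}^{\mathrm{rev}}$.
\end{proof}

Thus, for weakly fiat $2$-categories, the endomorphism categories arising from strongly regular cells are exactly the finite
tensor categories with one simple object.

\subsection{Optimality of the divisibility}\label{s6.2}

Let $p>0$ and $m\geq2$, and let $q$ be any power of $p$ dividing $m$, possibly $q=1$. Take a group $\Gamma$ of order $q$ and
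set $A=\Bbbk[x]/(x^{m/q})$. Consider $A$-$A$-bimodules with a commuting action of $\Gamma$, and tensor them over $A$ using
the diagonal action. Let $\cC$ be the additive closure of $\one=A$ and $\rG=\Bbbk\Gamma\otimes A\otimes A$. This is a fiat
$2$-category with $\rG\rG\cong\rG^{\oplus m}$, and $\LL=\{\rG\}$ is a strongly regular two-sided cell. The case $m=q=p=2$
is the counterexample in \cite[Section~8]{MM3}.

The $2$-category $\cC$ acts faithfully on $(\Bbbk\Gamma\otimes A)\text{-}\mathrm{mod}$. Evaluation at the simple module
$\Bbbk$ is a full and dense functor from $\add(\rG)$ to the projective modules. By Theorem~\ref{ann}, its kernel is given by
$\bI_{\LL}$. So this action is $\oC_{\LL}$, and $\cJ=0$. We get $c_{\rG}=m$ and $a_{\rG}=m/q$, and hence
\[
\FPdim\EE_{\LL}=q.
\]
Every power of $p$ dividing $c_{\rG}$ therefore occurs. Moreover, $\EE_{\LL}$ is not determined by the ring $[\cC]$ and its
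basis, as these do not depend on $q$. For $q=1$ and $p\mid m$, we have $\EE_{\LL}\simeq\kmod$ although the hypothesis of
\cite{MM3} fails.

\subsection{Soergel bimodules in positive characteristic}\label{s6.3}

Let $W$ be a finite Weyl group. Take its Hecke category over $\Bbbk$ as in \cite{JW}, forget the grading, and set the
$W$-invariant polynomials of positive degree to zero. The result is a fiat $2$-category. Its indecomposable $1$-morphisms
$\theta_w$, where $w\in W$, give the $p$-canonical basis of $\mathbb{Z}W$, and $\theta_w^*\cong\theta_{w^{-1}}$.
Theorem~\ref{main} attaches to each two-sided $p$-cell $\JJ$ a finite multitensor category with simple objects indexed by
$\JJ$. Corollary~\ref{lusztig} gives
\[
\mathbb{Q}W\cong\prod_{\JJ}\mathbb{Q}\otimes\Gr(\EE_{\JJ})^{\mathrm{op}}.
\]

In contrast with characteristic zero, these categories need not be semisimple. Let $W=\langle s,t\rangle$ be of type $B_2$
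and $p=2$. For a suitable labelling, $\theta_s\theta_t\theta_s\cong\theta_{sts}$ is indecomposable, and all other $\theta_w$
give Kazhdan--Lusztig basis elements, see \cite{JW}. Hence
\[
\theta_t\theta_{sts}\cong\theta_{stst}\oplus\theta_{ts}^{\oplus2},\qquad
\theta_t\theta_{st}\cong\theta_{tst}\oplus\theta_t,\qquad
\theta_s\theta_{tst}\cong\theta_{stst}\oplus\theta_{st}.
\]
It follows that $\LL_1=\{\theta_{ts},\theta_{sts}\}$ and $\LL_2=\{\theta_t,\theta_{st},\theta_{tst}\}$ are the left cells of
one two-sided cell. Their diagonal $H$-cells are $\{\theta_{sts}\}$ and $\{\theta_t,\theta_{tst}\}$.

So $\EE_{\LL_2}$ has two simple objects and $\EE_{\LL_1}$ has one. The two-sided cell is not strongly regular, so
$\EE_{\LL_1}\not\simeq\kmod$ by Theorem~\ref{trivial}. The multiplicity of $\theta_{sts}$ in $\theta_{sts}\theta_{ts}$ is
$2$. By \eqref{cartan} and Theorem~\ref{size}, $\EE_{\LL_1}$ is therefore a non-semisimple tensor category of
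Frobenius--Perron dimension $2$.

\end{document}
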